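\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title[Quotients of symmetric multiserial algebras]
{Special multiserial algebras are exactly the quotients of symmetric multiserial algebras, except in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a special multiserial algebra of dimension $d$ is a quotient of a symmetric special multiserial algebra whose quiver is as small as possible at every vertex and whose dimension, for $d\ge 8$, is at most $d^2-5d+8$. This bound is sharp. Conversely, in characteristic different from $2$, every quotient of a symmetric multiserial algebra is special multiserial. To prove this we determine all symmetric multiserial algebras over an algebraically closed field, which answers a question of Green and Schroll.
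\end{abstract}
\maketitle

\section{Introduction}

Most finite dimensional algebras are of wild representation type, and their modules cannot be classified. One therefore looks for classes of algebras whose modules are controlled by a small family, such as the uniserial modules. Among tame algebras the standard example is the class of special biserial algebras \cite{SW,WW}. If any number of uniserial branches is allowed, one obtains the multiserial and the special multiserial algebras of \cite{VHW}. The former are defined by the shape of their projective modules, and the latter by a stronger condition on a presentation by quiver and relations.

Every algebra is a quotient of a symmetric algebra, its trivial extension, but this construction tends to leave the class one started in. For instance, over an algebraically closed field only almost gentle algebras have a special multiserial trivial extension \cite{CX}. Nevertheless, Wald and Waschb\"usch proved that a special biserial algebra is a quotient of a symmetric special biserial algebra \cite{WW}. Green and Schroll proved the corresponding statement for special multiserial algebras \cite{GS3}, and Xing proved it for special quasi-biserial algebras \cite{X}.

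The theorem of \cite{GS3} raises two problems. The first is how small the symmetric algebra can be. The construction in \cite{GS3} may double the number of arrows at a vertex, so it does not preserve the special biserial algebras, and its dimension may be cubic in the dimension $d$ of the given algebra. We show that the valency need not increase at any vertex and that, at the same time, the dimension can be kept at most $d^2-5d+8$ when $d\ge8$ (Theorem \ref{thm-small}). This bound is attained for every such $d$ (Proposition \ref{prop-sharp}). The assertion on valencies has a version for all bound quiver algebras: if each arrow has at most $k$ nonzero continuations on either side, then the symmetric algebra can be chosen with the same $k$ and the same valencies (Theorem \ref{thm-general}). The case $k=1$ contains the theorems of both \cite{WW} and \cite{GS3}.

The second problem is whether the word ``special'' can be dropped, that is, which algebras are quotients of symmetric multiserial algebras. Our main result, Theorem \ref{thm-main}, says that \emph{in characteristic different from $2$, an algebra is a quotient of a symmetric $n$-serial algebra if and only if it is special $n$-serial}. In every characteristic, the special $n$-serial algebras are exactly the quotients of the algebras $\Lambda/\soc\Lambda$ with $\Lambda$ self-injective and $n$-serial.

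The proof requires an answer to the question, posed in the introduction of \cite{GS1}, of which symmetric multiserial algebras are Brauer configuration algebras. Over an algebraically closed field we show that all of them are, unless the characteristic is $2$. In characteristic $2$ the squares of certain loops can be deformed into the socle, and we decide exactly when this deformation can be undone (Corollary \ref{cor-bca}). The closest earlier results concern the biserial case. Standard self-injective biserial algebras are treated in \cite{PS}. Stably biserial algebras are brought into special form modulo the socle in \cite[Proposition 7.5]{AIP}. The symmetric ones are described by Antipov and Zvonareva \cite{AZ}, and deformed loops and the role of characteristic $2$ already appear there. Stably biserial algebras are, however, defined by conditions on a presentation. We assume only that the radical is a sum of uniserial right ideals.

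We begin by deforming the algebras defined by cycles of \cite{GS3}. We then study self-injective and symmetric multiserial algebras, and we turn to quotients in the last section.

\section{Preliminaries}

Let $K$ be a field. By an \emph{algebra} we mean an algebra $KQ/I$, where $Q$ is a finite connected quiver with at least one arrow and $I$ is admissible. Over an algebraically closed field this covers, up to Morita equivalence, all indecomposable finite dimensional algebras that are not simple. We write $J$ for the ideal generated by the arrows, both in $KQ$ and in $KQ/I$. Paths are composed from left to right. A path $p$ has start vertex $\fs(p)$, end vertex $\ft(p)$ and length $\ell(p)$. An element $x$ is \emph{uniform} if $x=e_vxe_w$ for some vertices $v,w$, and uniform elements with the same $v,w$ are \emph{parallel}.

The \emph{valency} $\val_Q(v)$ is the larger of the number of arrows starting at $v$ and the number of arrows ending at $v$. We call $Q$ \emph{balanced} if these two numbers agree at each vertex. For $k\ge1$ consider the following condition on $KQ/I$.
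\begin{enumerate}
\item[(M$_k$)] For each arrow $a$, at most $k$ arrows $b$ satisfy $ab\notin I$ and at most $k$ arrows $c$ satisfy $ca\notin I$.
\end{enumerate}
An algebra is \emph{special multiserial} if it has a presentation satisfying (M$_1$). It is \emph{special $n$-serial} if moreover all valencies are at most $n$. An algebra is \emph{$n$-serial} if the radical of each indecomposable projective left or right module is a sum of at most $n$ uniserial modules, any two of which have zero or simple intersection. Its valencies are then at most $n$. It is \emph{multiserial} if it is $n$-serial for some $n$. Finally, an algebra is \emph{symmetric} if it has a linear form $f$ such that the bilinear form $f(xy)$ is symmetric and nondegenerate.

A \emph{system of arrows} of an algebra is a set of uniform elements of $J$ whose classes form a basis of $J/J^2$. Each system of arrows gives a presentation with the same quiver. Since complete sets of primitive orthogonal idempotents are conjugate, every presentation arises in this way up to an inner automorphism.

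\begin{lemma}\label{lem-quot}
Let $\pi\colon B\to A$ be a surjection of algebras. Then the images of some of the arrows of $B$ form a system of arrows of $A$, with respect to the nonzero idempotents $\pi(e_v)$. In particular, if $B$ is special $n$-serial then so is $A$.
\end{lemma}

\begin{proof}
The nonzero $\pi(e_v)$ form a complete set of primitive orthogonal idempotents, and the images of the arrows span $\rad A/\rad^2A$. Choose a basis among them. A product of arrows that vanishes in $B$ also vanishes in $A$.
\end{proof}

\section{Deformed defining pairs}

We use the defining pairs of \cite{GS3}, written in terms of permutations. Let $\sigma$ be a permutation of $Q_1$ with $\fs(\sigma(a))=\ft(a)$ for all $a$. The paths
\[p_i(a)=a\,\sigma(a)\cdots\sigma^{i-1}(a),\qquad i\ge1,\]
are called \emph{$\sigma$-paths}. Let $C_a$ be the $\sigma$-path that starts with $a$ and runs once through the orbit of $a$. Let $\mu\colon Q_1\to\mathbb Z_{>0}$ be constant on orbits and put $h(a)=\mu(a)\ell(C_a)$. We call $(\sigma,\mu)$ a \emph{defining pair} if $h(a)\ge2$ for all $a$.

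A \emph{deformation} of $(\sigma,\mu)$ is a function $\theta\colon Q_1\to K$ such that $\theta(a)=0$ unless $a$ is a loop with $\sigma(a)\ne a$ and $h(a)\ge3$. Let $D(\sigma,\mu,\theta)$ be the quotient of $KQ$ by the following relations.
\begin{enumerate}
\item[(R1)] $C_a^{\mu(a)}-C_b^{\mu(b)}$, if $\fs(a)=\fs(b)$.
\item[(R2)] $C_a^{\mu(a)}a$, for all $a$.
\item[(R3)] $ab$, if $b\ne\sigma(a)$ and $b\neq a$.
\item[(R4)] $a^2-\theta(a)C_a^{\mu(a)}$, if $a$ is a loop and $\sigma(a)\ne a$.
\end{enumerate}
The algebras $D(\sigma,\mu,0)$ are the \emph{algebras defined by cycles} of \cite{GS3}, and they satisfy (M$_1$). We write $\omega_v$ for the common class of the paths $C_a^{\mu(a)}$ with $\fs(a)=v$.

\begin{proposition}\label{prop-D}
The algebra $D=D(\sigma,\mu,\theta)$ is symmetric and $n$-serial, where $n$ is the largest valency of $Q$. The $e_v$, the $\omega_v$ and the set $\cB=\{p_i(a)\mid a\in Q_1,\ 1\le i<h(a)\}$ together form a basis, and the $\omega_v$ span the socle. In particular,
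\[\dim D=2|Q_0|+\sum_{a\in Q_1}(h(a)-1).\]
\end{proposition}

\begin{proof}
For each arrow $b$ we have $b\,\omega_{\ft(b)}=\omega_{\fs(b)}b=C_b^{\mu(b)}b=0$. Hence a path of length at least $3$ vanishes unless it is some $p_i(a)$ with $i\le h(a)$. So the ideal of relations is admissible and the listed elements span $D$.

Define $f\colon KQ\to K$ on paths by $f(C_a^{\mu(a)})=1$, by $f(a^2)=\theta(a)$ for the loops in (R4), and by $f(p)=0$ otherwise. It is invariant under cyclic permutation of cycles, so $f(xy)=f(yx)$. Moreover $f(rq)=0$ for each relation $r$ and each path $q$. Thus $f$ induces a form on $D$.

Define an involution of the spanning set by $\bar e_v=\omega_v$ and by $p\bar p=C_a^{\mu(a)}$ in $KQ$ for $p=p_i(a)\in\cB$. For $p,q$ in the spanning set, $f(pq)=1$ if $q=\bar p$. The only other nonzero values are $f(a^2)=\theta(a)$, and for such $a$ the path $\bar a$ is not an arrow. So the Gram matrix is block diagonal with blocks $(1)$ and $\left(\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right)$. It is invertible, so the spanning set is a basis and $D$ is symmetric. Its socle has dimension $|Q_0|$ and is therefore spanned by the $\omega_v$.

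Finally, $aD$ is uniserial with basis $p_1(a),\dots,p_{h(a)}(a)$, and $aD\cap bD=K\omega_v$ for distinct arrows $a,b$ starting at $v$. The same holds on the left.
\end{proof}

\section{Self-injective multiserial algebras}\label{sec-si}

In this section $\Lambda$ is a self-injective algebra such that $J^2\ne0$ and \emph{$J$ is a sum of uniserial right ideals}. Nothing is assumed about the intersections of these ideals.

The left and right socles of $\Lambda$ coincide, and we denote them by $S$. The spaces $e_vS$ and $Se_v$ are one-dimensional. No arrow of any presentation lies in $S$ \cite[Section 3]{GS2}, so $S\subseteq J^2$. The functor $\Hom_\Lambda(-,\Lambda)$ is a duality, and $\Hom_\Lambda(x\Lambda,\Lambda)\cong\Lambda x$ because $\Lambda$ is injective. For uniform $x$ we may therefore put
\[|x|=\dim x\Lambda=\dim\Lambda x,\]
and $x\Lambda$ is uniserial if and only if $\Lambda x$ is. In that case we call $x$ \emph{uniserial}. We include $x=0$.

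A nonzero uniform $x$ generates a local module with radical $xJ$. So $x$ is uniserial if and only if $xJ$ is a uniserial module. If $x$ is uniserial and $y$ is uniform, then $xy$ and $yx$ are uniserial. If in addition $x\ne0$ and $y\in J$, then $|xy|\le|x|-1$, with equality if and only if $xy\Lambda=xJ$. Likewise $|yx|\le|x|-1$, with equality if and only if $\Lambda yx=Jx$.

A uniform $x$ lies in $S$ if and only if $|x|\le1$. Each of the conditions $xJ\subseteq S$ and $Jx\subseteq S$ is equivalent to $|x|\le2$. Hence
\[T=\{x\in\Lambda\mid xJ\subseteq S\}=\{x\in\Lambda\mid Jx\subseteq S\}\]
is an ideal with $TJ^2=J^2T=0$. It contains no $e_v$, so $T\subseteq J$.

The following lemma is the key step.

\begin{lemma}\label{lem-shorten}
Let $x,y$ be parallel uniserial elements with $xJ=yJ$ and $|x|\ge3$. Then there is $\lambda\in K$ such that $x-\lambda y$ is uniserial and $|x-\lambda y|<|x|$.
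\end{lemma}

\begin{proof}
The module $U=xJ=yJ$ is uniserial of length at least $2$. So there is an arrow $g$ such that right multiplication by $g$ induces an isomorphism $U/UJ\to UJ/UJ^2$ of one-dimensional spaces. Left multiplication by $x$ and by $y$ gives two nonzero linear maps $Jg/J^2g\to UJ/UJ^2$.

We may take $g$ to be uniserial, because $J$ is spanned by uniserial elements. Indeed, if $u$ lies in a uniserial right ideal $V$, then $e_vue_w\Lambda$ is a submodule of the homomorphic image $e_vV$ of $V$. Then $\Lambda g$ is uniserial, so $Jg/J^2g$ is one-dimensional and the two maps are proportional. Thus $(x-\lambda y)Jg\subseteq UJ^2$ for some $\lambda$. By the choice of $g$ we get $(x-\lambda y)J\subseteq UJ$, which gives both assertions.
\end{proof}

As $J$ is spanned by uniserial elements, there are systems of arrows consisting of uniserial elements. We call such a system \emph{minimal} if $\sum_a|a|$ is as small as possible. A similar minimization is used in \cite{GS2} for modules over an algebra already known to be special multiserial. Fix a minimal system. We call an arrow $a$ \emph{long} if $|a|\ge3$. Otherwise $|a|=2$, so $a\in T$, and we call $a$ \emph{short}.

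\begin{lemma}\label{lem-sigma}
There is a permutation $\sigma$ of the long arrows such that the following hold for every long arrow $a$ and every arrow $b$.
\begin{enumerate}
\item $|\sigma(a)|=|a|$.
\item $|ab|=|a|-1$ if and only if $b=\sigma(a)$.
\item $|ba|=|a|-1$ if and only if $b=\sigma^{-1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For long $a$, say that an arrow $b$ \emph{follows} $a$ if $ab\Lambda=aJ$. Since $aJ=\sum_bab\Lambda$ is uniserial, some arrow $b$ follows $a$. Any such $b$ satisfies $|b|\ge|ab|+1=|a|$ and so is long.

Suppose that $b$ follows two distinct long arrows $a$ and $c$. As $\Lambda b$ is uniserial, we may assume that $ab=zcb$ with $z\in e_{\fs(a)}\Lambda e_{\fs(c)}$. The element $zc$ is uniserial and parallel to $a$, and
\[zcJ=zcb\Lambda=ab\Lambda=aJ.\]
By Lemma \ref{lem-shorten}, some $a'=a-\lambda zc$ is uniserial with $|a'|<|a|$. Since $zc\in Kc+J^2$, replacing $a$ by $a'$ gives a system of arrows. This contradicts minimality.

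Thus every long arrow is followed by at least one long arrow and follows at most one. By counting, the relation is the graph of a permutation $\sigma$, and (2) holds. We have $|\sigma(a)|\ge|a|$ along each finite orbit, which gives (1). The same argument for $\Lambda^{\rm op}$ shows that exactly one arrow $b$ satisfies $|ba|=|a|-1$. By (1) and (2) this arrow is $\sigma^{-1}(a)$.
\end{proof}

For long $a$ define the $\sigma$-paths $p_i(a)$ as before, and for short $a$ put $p_1(a)=a$. Let
\[\cB=\{p_i(a)\mid 1\le i<|a|\},\qquad s_a=p_{|a|-1}(a).\]

\begin{lemma}\label{lem-basis}
\begin{enumerate}
\item Modulo $S$, the module $a\Lambda$ is spanned by the elements of $\cB$ that start with $a$, and $\Lambda a$ by those that end with $a$.
\item If $a$ is long, then $s_a\in T\cap J^2$, and an arrow $c$ satisfies $cs_a\ne0$ if and only if $c=\sigma^{-1}(a)$.
\item We have $J/S=\bigoplus_a(a\Lambda+S)/S$. The set $\cB$ gives a basis of $J/S$, and the $s_a$ give a basis of $T/S$.
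\end{enumerate}
\end{lemma}

\begin{proof}
For long $a$, Lemma \ref{lem-sigma} and induction give $aJ^{i-1}=p_i(a)\Lambda$. So $p_1(a),\dots,p_{|a|}(a)$ is a basis of $a\Lambda$, and the last element spans $a\Lambda\cap S$. Together with its left-hand version this proves (1), the case of short arrows being clear.

The element $s_a$ generates the submodule of length $2$ of $a\Lambda$, so $s_a\in T$. If $a$ is long then $s_a\in J^2$. The kernel of left multiplication by $c$ on $a\Lambda$ has length $|a|-|ca|$. It contains $s_a$ unless $|ca|=|a|-1$. This proves (2).

Suppose that $\sum_a\lambda_as_a\in S$. Reducing modulo $J^2$ shows that $\lambda_a=0$ for short $a$. Multiplying on the left by $\sigma^{-1}(a)$ then shows that $\lambda_a=0$ for long $a$. So the surjection $\bigoplus_aa\Lambda/(a\Lambda\cap S)\to J/S$ is injective on the socle, and hence is an isomorphism. Since $T/S=\soc(J/S)$, (3) follows.
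\end{proof}

We call a minimal system \emph{adapted} if, for all arrows $a$ and $b$, we have $ab\in S$ unless $a$ is long and $b=\sigma(a)$.

\begin{theorem}\label{thm-si}
Let $\Lambda$ be a self-injective algebra with $J^2\ne0$ whose radical is a sum of uniserial right ideals. Then $\Lambda$ has an adapted system of arrows. In particular, $\Lambda/\soc\Lambda$ is a monomial special multiserial algebra.
\end{theorem}

\begin{proof}
Start with a minimal system. A product of two arrows lies in $S$ if one of them is short, so only the long arrows have to be changed.

Let $\Delta$ be the quiver with a vertex $[a]$ and an arrow $\tilde a\colon[a]\to[\sigma(a)]$ for each long arrow $a$. It is a disjoint union of oriented cycles. Let $H$ be the quotient of $K\Delta$ by the paths of length $\dim\Lambda$, and let $\varepsilon_a$ be the idempotent at $[a]$. Let $\varphi\colon\rad H\to J/S$ be the linear map that sends each path to the class of the corresponding $\sigma$-path.

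For long $a,b$ we choose $m_{a,b}\in\varepsilon_{\sigma(a)}H\varepsilon_b$ with
\[ab+S=\varphi(\tilde a\,m_{a,b}\,\tilde b).\]
If $b=\sigma(a)$, take $m_{a,b}=\varepsilon_b$. If $\ft(a)\ne\fs(b)$, take $m_{a,b}=0$. In the remaining case, note that $ab\in a\Lambda\cap\Lambda b\cap J^2$. By Lemma \ref{lem-basis}, it is congruent modulo $S$ to a combination of $\sigma$-paths of length at least $2$ that start with $a$ and end with $b$. Since $b\ne\sigma(a)$, these have length at least $3$, and we can take $m_{a,b}\in\rad H$.

The element $m=\sum_{a,b}m_{a,b}$ lies in $1+\rad H$, so it is a unit. We have
\[\varphi(x)\varphi(y)=\varphi(xmy)\qquad\text{for all }x,y\in\rad H.\]
Indeed, it suffices to take for $x$ a path ending with $\tilde a$ and for $y$ a path starting with $\tilde b$. Then $xmy=xm_{a,b}y$, and the formula follows from the choice of $m_{a,b}$. Consequently
\begin{equation}\label{eq-twist}
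\varphi(\tilde am^{-1})\varphi(\tilde bm^{-1})=\varphi(\tilde a\tilde bm^{-1})=0\qquad\text{if }b\ne\sigma(a).
\end{equation}

For each vertex $v$ of $\Lambda$, the element $m$ commutes with $\sum_{\fs(b)=v}\varepsilon_b$, and hence so does $m^{-1}$. It follows that $\varphi(\tilde am^{-1})$ is the class of an element $a'\in a+aJ$ parallel to $a$. Then $a'\Lambda=a\Lambda$, so replacing each long $a$ by $a'$ gives a minimal system. By \eqref{eq-twist} it has the same permutation and is adapted. For an adapted system, all paths of positive length outside $\cB$ vanish in $\Lambda/S$, and the last assertion follows.
\end{proof}

\section{Symmetric multiserial algebras}

We keep the assumptions of Section \ref{sec-si} and suppose in addition that $\Lambda$ is symmetric, with form $f$. Then $f$ vanishes on $e_v\Lambda e_w$ for $v\ne w$, and $e_vS=e_vSe_v$ is spanned by an element $\omega_v$ with $f(\omega_v)=1$. So a uniform element $x\in S$ is zero if and only if $f(x)=0$.

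Suppose that each arrow $a$ of an adapted system is replaced by a parallel element $a'\in a+T$, and that the result is a system of arrows. Then $a'J\subseteq aJ+e_{\fs(a)}S=aJ$, so $a'$ is uniserial and $|a'|\le|a|$. By minimality, equality holds. Also $a'b'\equiv ab$ modulo $S$. Hence the new system is adapted, with the same permutation. All changes of arrows in the next lemma are of this kind.

\begin{lemma}\label{lem-orth}
An adapted system can be changed into an adapted system with the following properties.
\begin{enumerate}
\item $f(ab)=0$ for distinct arrows $a,b$ that are not both short.
\item For long $a$, the value $f(a^2)$ is $0$ if $\chr K\ne2$, and is the same as before the change if $\chr K=2$.
\item There is a permutation $\sigma$ of the short arrows with $\sigma^2=1$ such that, for short $a$ and $b$, we have $ab\ne0$ if and only if $b=\sigma(a)$.
\end{enumerate}
\end{lemma}

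\begin{proof}
For long $b$, Lemma \ref{lem-basis}(2) gives a multiple $b^*$ of $s_{\sigma(b)}$ such that $f(bb^*)=1$ and $f(cb^*)=0$ for all other arrows $c$. It runs from $\ft(b)$ to $\fs(b)$. Since $b^*\in T\cap J^2$, the product of any two of these elements is zero.

Order the arrows linearly, with the long ones first. For long $b$ put $\gamma(a,b)=f(ab)$ if $b<a$, and put $\gamma(b,b)=f(b^2)/2$ if $\chr K\ne2$. Let all other values of $\gamma$ be zero. The element $a'=a-\sum_{b\text{ long}}\gamma(a,b)b^*$ is parallel to $a$ and congruent to it modulo $T\cap J^2$. We have
\[f(a'b')=f(ab)-\gamma(a,b)-\gamma(b,a),\]
so the new system satisfies (1) and (2).

Let $V$ be the span of the new short arrows. Suppose that a uniform $x\in V$ satisfies $f(xV)=0$. By (1), $f(xc)=0$ for all arrows $c$. As $xc\in S$, this gives $xJ=0$, so $x\in V\cap S=0$. Thus $f(xy)$ is nondegenerate on $V$. For $v\ne w$ choose dual bases of $e_vVe_w$ and $e_wVe_v$. The space $e_vVe_v$ is an orthogonal sum of lines and hyperbolic planes, as one sees by splitting off non-isotropic vectors until the form is alternating. Taking the corresponding bases as short arrows gives (3) and preserves (1) and (2).
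\end{proof}

\begin{theorem}\label{thm-sym}
Let $\Lambda$ be a symmetric algebra with $J^2\ne0$ whose radical is a sum of uniserial right ideals. Then there are an adapted system of arrows and a permutation $\sigma$ of all its arrows with the following properties.
\begin{enumerate}
\item If $b\ne\sigma(a)$ and $ab\ne0$, then $\chr K=2$, $a=b$ is a long loop, and $a^2\in S$.
\item For each arrow $a$, the length of its orbit divides $|a|$.
\end{enumerate}
In particular, $\Lambda$ is special multiserial if $\chr K\ne2$. If $K$ is algebraically closed, then $\Lambda\cong D(\sigma,\mu,\theta)$ for some $\mu$ and $\theta$, where $\theta=0$ if $\chr K\ne2$.
\end{theorem}

\begin{proof}
Take a system as in Lemma \ref{lem-orth}, and combine the permutations of the long and of the short arrows. If $b\ne\sigma(a)$, then $ab\in S$, so $ab=0$ as soon as $f(ab)=0$. This proves (1).

Part (2) is clear for short arrows. Let $a$ be long and put $h=|a|$. The path $p_h(a)$ is a nonzero element of $S$, so
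\[f(p_{h-1}(\sigma(a))\,a)=f(p_h(a))\ne0.\]
Since $h\ge3$, this forces $\sigma^{h-1}(a)\,a\notin S$. Hence $\sigma^h(a)=a$, which proves (2).

Put $\mu(a)=|a|/\ell(C_a)$. The scalar $f(C_a^{\mu(a)})$ is nonzero and constant on orbits. If $K$ is algebraically closed, we rescale one arrow in each orbit to make it equal to $1$. Then $C_a^{\mu(a)}=\omega_{\fs(a)}$. Let $\theta(a)=f(a^2)$ for long loops $a$ with $\sigma(a)\ne a$, and let $\theta(a)=0$ otherwise. The relations (R1)--(R4) hold in $\Lambda$, so there is a surjection $D(\sigma,\mu,\theta)\to\Lambda$. The dimensions agree by Proposition \ref{prop-D} and Lemma \ref{lem-basis}(3).
\end{proof}

It remains to decide when a deformation can be removed in characteristic $2$.

\begin{theorem}\label{thm-two}
Let $K$ be algebraically closed of characteristic $2$. Then $\Lambda=D(\sigma,\mu,\theta)$ is special multiserial if and only if the following condition holds.
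\begin{enumerate}
\item[(L)] For each loop $a$ with $\theta(a)\ne0$, there is a loop $c$ at the same vertex with $\sigma(c)=c$ and $\mu(c)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every system of uniserial arrows satisfies $\sum_a(|a|-1)\ge\dim J/S$. The given arrows have $|a|=h(a)$ and attain equality. So they form a minimal system, which is clearly adapted. We use the form $f$ from the proof of Proposition \ref{prop-D}.

Suppose that (L) holds. Replace each $a$ with $\theta(a)\ne0$ by $a'=a+\sqrt{\theta(a)}\,c$, where $c$ is as in (L). As $c\in T$, the new system is adapted, and $f(a'^2)=2\theta(a)=0$. We now apply Lemma \ref{lem-orth}, which preserves these values. In the resulting system $ab=0$ whenever $b\ne\sigma(a)$.

Conversely, let $a$ be a loop at $v$ for which (L) fails. The space $e_vTe_v$ is spanned by elements of $T\cap J^2$ and by short loops $c$ with $\sigma(c)\ne c$. All of these have square zero. The map $y\mapsto f(y^2)$ is additive and $T^2\subseteq S$. Therefore
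\begin{equation}\label{eq-sq}
y^2=0\qquad\text{for all }y\in e_vTe_v.
\end{equation}

Assume that some system of arrows satisfies (M$_1$). Its members are uniserial. One of them, say $x$, involves $a$ with a coefficient $\lambda\ne0$ modulo $J^2$, and then $x\in e_v\Lambda e_v$. Put $b=\sigma(a)$. By Lemma \ref{lem-sigma}(3) we have $xb\in\lambda ab+J^2b=\lambda ab+Jab$. So $xb=uab$ for a unit $u$ of $e_v\Lambda e_v$. Since $ab\notin J^3$, we get $xb\notin J^3$. As $xJ$ is uniserial, it follows that $xJ=xb\Lambda=uaJ$.

The conjugate $z=u^{-1}xu$ thus satisfies $zJ=aJ$. In the decomposition of Lemma \ref{lem-basis}(3), the components of $z+S$ at arrows other than $a$ are therefore annihilated by $J$. Hence $z=aw+y$ with $w\in e_v\Lambda e_v$ and $y\in e_vTe_v$. Comparing coefficients of $a$ modulo $J^2$ gives $w\in\lambda e_v+J$. The elements $awy$ and $yaw$ of $K\omega_v$ have the same value under $f$, so their sum is zero. With \eqref{eq-sq} we obtain $z^2=awaw$.

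Write $aw=\lambda a+\sum_{i\ge2}\lambda_ip_i(a)$. For $i\ge2$, the product $p_i(a)a$ is zero unless $\ell(C_a)$ divides $i$. In that case it equals $p_{i+1}(a)$, and $i+1\ne h(a)$ because $\ell(C_a)\ge2$. So $awa$ is the sum of $\lambda\theta(a)\omega_v$ and a combination of elements of $\cB$ of length at least $3$. It is thus a nonzero element of $J^3$. Since $w$ and $u$ are units of $e_v\Lambda e_v$, we conclude that $0\ne x^2\in J^3$. Now (M$_1$) gives $xJ=x^2\Lambda\subseteq J^3$, which contradicts $xb\notin J^3$.
\end{proof}

Over an algebraically closed field, the symmetric special multiserial algebras are precisely the Brauer configuration algebras \cite[Theorem B]{GS2}. The only symmetric algebra with $J^2=0$ is $K[x]/(x^2)$, which is a Brauer graph algebra by convention. So Proposition \ref{prop-D} and Theorems \ref{thm-sym} and \ref{thm-two} answer the question of \cite{GS1}.

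\begin{corollary}\label{cor-bca}
Let $K$ be algebraically closed. The symmetric multiserial algebras with $J^2\ne0$ are, up to isomorphism, the algebras $D(\sigma,\mu,\theta)$. Such an algebra is a Brauer configuration algebra if and only if $\chr K\ne2$ or {\rm(L)} holds.
\end{corollary}

\section{Quotients}

The field $K$ is again arbitrary. A \emph{balanced extension} of $Q$ is a balanced quiver $Q^*$ that contains $Q$ and has the same vertices. The arrows outside $Q$ are called \emph{new}. We call $Q^*$ \emph{tight} if $\val_{Q^*}(v)=\val_Q(v)$ for all $v$. Tight extensions exist, since the number of missing starting points and the number of missing end points both equal $\sum_v\val_Q(v)-|Q_1|$. By Lemma \ref{lem-quot}, an algebra that maps onto $KQ/I$ cannot have smaller valencies.

We first treat arbitrary algebras. As in \cite{WW,GS3}, the idea is to add arrows and to close paths up to cycles. We then use the standard construction of a symmetric algebra from a linear form on a path algebra; compare \cite{G}.

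\begin{theorem}\label{thm-general}
Let $A=KQ/I$ satisfy {\rm(M$_k$)} and let $Q^*$ be any balanced extension of $Q$, for instance a tight one. Then there is a symmetric algebra $A^*=KQ^*/I^*$ satisfying {\rm(M$_k$)} such that $A$ is a quotient of $A^*/\soc A^*$.
\end{theorem}

\begin{proof}
For each vertex $v$, form the bipartite graph whose two sides are the arrows of $Q^*$ ending at $v$ and those starting at $v$. Join $a$ to $b$ if $ab$ is a path of $Q$ not in $I$. All degrees are at most $k$, so by K\"onig's edge colouring theorem the edges form a union of $k$ matchings. The two sides have equal size, so each matching extends to a bijection between them. This gives permutations $\sigma_1,\dots,\sigma_k$ of $Q_1^*$ with $\fs(\sigma_i(a))=\ft(a)$.

Call a path \emph{permitted} if each of its subpaths of length $2$ has the form $a\,\sigma_i(a)$. All paths of $Q$ outside $I$ are permitted. Let $p=a_1\cdots a_r$ be permitted, with $r\ge1$. Then $a_r=g(a_1)$ for some $g$ in the finite group generated by the $\sigma_i$, and $g^{-1}$ is a nonempty product of the $\sigma_i$. So $p$ is an initial subpath of a cycle all of whose powers are permitted.

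Let $N\ge2$ satisfy $J^N\subseteq I$. Choose such a cycle for each permitted path $p$ with $1\le\ell(p)<N$. Passing to powers, we may assume that the chosen cycles have a common length $h\ge N$. Let $W$ be the set of cyclic permutations of their squares. An element of $W$ is the square of a cycle of length $h$, so it is determined by its last $h$ arrows.

Let $f\colon KQ^*\to K$ take the value $1$ on $W$ and $0$ on all other paths. Then $f(xy)=f(yx)$. Hence $I^*=\{x\mid f(xKQ^*)=0\}$ is an ideal, and $f$ makes $A^*=KQ^*/I^*$ symmetric. The ideal $I^*$ contains all paths that are longer than $2h$ or not permitted. In particular (M$_k$) holds.

Let $p$ be a permitted path with $0\le\ell(p)<N$. There is a path $q$ with $pq\in W$. Since $\ell(q)>h$, no other path $p'$ satisfies $p'q\in W$. So $f(xq)$ is the coefficient of $p$ in $x$. It follows that every $x\in KQ^*$ with $xJ\subseteq I^*$ is a combination of paths that are not permitted or have length at least $N$. This shows that $I^*\subseteq J^2$. It also shows that the surjection $KQ^*\to A$ sending the new arrows to zero factors through $A^*/\soc A^*$.
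\end{proof}

For $k=1$ we can control the dimension as well.

\begin{theorem}\label{thm-small}
Let $A=KQ/I$ be a special multiserial algebra of dimension $d$. Then there is an algebra $A^*$ defined by cycles, whose quiver is a tight extension of $Q$, such that $A$ is a quotient of $A^*/\soc A^*$ and $\dim A^*\le d^2$. If $d\ge8$, then moreover
\[\dim A^*\le d^2-5d+8.\]
\end{theorem}

\begin{proof}
We may assume that $I$ satisfies (M$_1$). Consider the pairs $(Q^*,\sigma)$ in which $Q^*$ is tight and $\sigma$ is a permutation of $Q^*_1$ such that $\fs(\sigma(a))=\ft(a)$ for all $a$, and $\sigma(a)=b$ whenever $ab$ is a path of $Q$ not in $I$. Such pairs exist by the preceding proof. By tightness, a new arrow starts at a vertex where $Q$ has more incoming than outgoing arrows, and ends at one where the reverse holds. So no new arrow is a loop.

Choose a pair with as many orbits as possible. Exchanging the values of $\sigma$ at two distinct arrows $a,a'$ of one orbit splits this orbit in two. This has two consequences.
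\begin{enumerate}
\item[(i)] The arrows $a$ and $a'$ are not both new. Otherwise we could exchange their end vertices together with their values under $\sigma$.
\item[(ii)] If $\ft(a)=\ft(a')$, then $a\,\sigma(a)$ or $a'\sigma(a')$ is a path of $Q$ not in $I$.
\end{enumerate}

Let $N$ be least with $J^N\subseteq I$. Put $\mu=1$ on the orbits that contain a new arrow. On any other orbit, of length $m$ say, let $\mu$ be least with $\mu m\ge N$. Then $(\sigma,\mu)$ is a defining pair, and we set $A^*=D(\sigma,\mu,0)$. The surjection $KQ^*\to A$ sending the new arrows to zero kills all $C_a^{\mu(a)}$ and all $ab$ with $b\ne\sigma(a)$. So it factors through $A^*/\soc A^*$.

Put $q=|Q_0|$, $r=|Q_1|$ and $\rho=\dim\rad^2A$. Then $d=q+r+\rho$ and $N\le\rho+2$. An orbit of length $m$ contributes $m(\mu m-1)$ to the sum in Proposition \ref{prop-D}. Divide this by the number of arrows of $Q$ in the orbit, and let $w$ be the largest of the resulting ratios. Then
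\[\dim A^*\le2q+rw.\]
By (i), an orbit attaining $w$ is of one of three kinds.
\begin{enumerate}
\item[(a)] It has no new arrow and $m<N$. Then $w=\mu m-1\le N+m-2\le2\rho+1$.
\item[(b)] It has no new arrow and $m\ge N$. Then $w=m-1\le r-1$.
\item[(c)] It has one new arrow. Then $q\ge2$ and $w=m\le r+1$.
\end{enumerate}
In case (a) we get
\[\dim A^*\le2q+r(2\rho+1)\le2+r(2d-1-2r)\le2+(2d-1)^2/8.\]
This is at most $d^2$, and it is at most $d^2-5d+8$ if $d\ge8$.

In cases (b) and (c) we get $\dim A^*\le2d+r(r-1)\le d^2$. Let $d\ge8$. If $r\le d-4$, this bound is at most $d^2-7d+20$, which suffices. Otherwise $q+\rho\le3$, and three possibilities remain.

If $\rho=0$, then (ii) gives $m\le q\le3$. So $\dim A^*\le3d\le d^2-5d+8$.

If $\rho\ge1$ and $q=1$, we are in case (b) with $r\le d-2$. So $\dim A^*\le2+(d-2)(d-3)=d^2-5d+8$.

Finally let $\rho=1$ and $q=2$, so that $r=d-3\ge5$. If $w\le r$, then $\dim A^*\le4+(d-3)^2\le d^2-5d+8$. Suppose that $w=r+1$. Then there is a single orbit, with cycle $a_1\cdots a_rb$, where $b$ is new. The arrows $a_r$ and $b$ end at the two different vertices, so (ii) shows that $a_ia_{i+1}\notin I$ for all $i<r$. As $\rho=1$, these paths are parallel. Hence
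\[\ft(b)=\fs(a_1)=\fs(a_3)=\ft(a_2)=\ft(a_r)=\fs(b).\]
This is impossible, since $b$ is not a loop.
\end{proof}

The bound cannot be lowered, even if we allow all symmetric multiserial algebras and any number of vertices.

\begin{proposition}\label{prop-sharp}
For each $d\ge5$ there is a special multiserial algebra $A_d$ of dimension $d$ such that every symmetric multiserial algebra with quotient $A_d$ has dimension at least $d^2-5d+8$.
\end{proposition}

\begin{proof}
Put $r=d-2$. Let $A_d$ be the local algebra with loops $x_1,\dots,x_r$, with radical cube zero, and with relations $x_ix_{i+1}=x_1x_2$ for $i<r$ and $x_ix_j=0$ for $j\ne i+1$. It satisfies (M$_1$) and has dimension $d$. Multiplication induces the bilinear form $\beta(x_i,x_j)=\delta_{i+1,j}$ on $V=\rad A_d/\rad^2A_d$.

We recall why $\beta$ is indecomposable. Let $V=V'\oplus V''$ with $\beta(V',V'')=\beta(V'',V')=0$. The left radical of $\beta$ is one-dimensional, so $\beta$ is nondegenerate on one summand, say $V''$. For $y\in V''$ there is then $z\in V''$ with $\beta(z,-)=\beta(-,y)$ on $V$. In coordinates this says that $y_2=0$ and $y_{j+1}=z_{j-1}$ for $1<j<r$. By induction, all even coordinates vanish on $V''$. So $\beta$ is zero on $V''$, and $V''=0$.

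Let $\pi\colon\Lambda\to A_d$ be a surjection with $\Lambda$ symmetric multiserial. Exactly one $e_v$ has nonzero image, and $e_v\Lambda$ maps onto $A_d$. The right socle of $A_d$ contains $x_r$ and $x_1x_2$, so it is not simple. Hence $\pi$ is not injective on $e_v\Lambda$, and so $\pi(\soc\Lambda)=0$.

Take the arrows and the permutation given by Theorem \ref{thm-sym}. By Lemma \ref{lem-quot}, some $r$ of these arrows map to a basis of $V$. Since $\pi(ab)=0$ for $b\ne\sigma(a)$ and $\beta$ is indecomposable, they lie in a single orbit. This orbit has length at least $r$, so each of them has $|a|\ge r$ by Theorem \ref{thm-sym}(2). Lemma \ref{lem-basis}(3) now gives $\dim\Lambda\ge2+r(r-1)=d^2-5d+8$.
\end{proof}

\begin{remark}
For comparison, the construction of \cite{GS3} turns the special biserial algebra $K\langle x,y\rangle/(x,y)^2$ into an algebra with four loops. To compare dimensions, adjoin to $A_{r+2}$ a loop $y$ with $y^{r+1}=x_iy=yx_i=0$. The result has dimension $2r+2$. The algebra associated to it in \cite{GS3} has a cycle of length $r+1$ and multiplicity $r+1$, so its dimension exceeds $r^3$.
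\end{remark}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $A$ be an algebra over any field $K$ and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $A$ is special $n$-serial.
\item $A$ is a quotient of a symmetric special $n$-serial algebra.
\item $A$ is a quotient of $\Lambda/\soc\Lambda$ for a self-injective $n$-serial algebra $\Lambda$.
\end{enumerate}
They imply the following condition.
\begin{enumerate}
\item[(4)] $A$ is a quotient of a symmetric $n$-serial algebra.
\end{enumerate}
If $\chr K\ne2$, then all four conditions are equivalent. The same holds in characteristic $2$ if there is no loop at any vertex $v$ for which $e_vA$ is injective.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-small} and Proposition \ref{prop-D}, (1) implies (2), (3) and (4). By Lemma \ref{lem-quot}, (2) implies (1). In (3) we have $\rad^2\Lambda\ne0$, since $A$ is not semisimple. So $\Lambda/\soc\Lambda$ is special $n$-serial by Theorem \ref{thm-si}, and (1) follows from Lemma \ref{lem-quot}.

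Let $\pi\colon\Lambda\to A$ be a surjection with $\Lambda$ symmetric and $n$-serial. The valencies of $A$ are at most $n$. If $\rad^2\Lambda=0$, then (1) is clear. Otherwise take the arrows given by Theorem \ref{thm-sym}, and choose a system of arrows of $A$ among their images. Suppose that it violates (M$_1$). Then $\chr K=2$, and some chosen loop $a$, at a vertex $v$, satisfies $a^2\in\soc\Lambda$ and $\pi(a^2)\ne0$. So $\pi$ is injective on the socle of $e_v\Lambda$, and $e_vA\cong e_v\Lambda$. This module is injective over $\Lambda$, and hence over $A$. Both remaining assertions follow.
\end{proof}

\begin{remark}
Let $K$ be algebraically closed of characteristic $2$. By Corollary \ref{cor-bca} and Theorem \ref{thm-small}, the algebras satisfying (4) are the quotients of the algebras $D(\sigma,\mu,\theta)$ with valencies at most $n$. For $n\ge2$ they are not all special multiserial. For instance, take one vertex and two loops $a,b$ exchanged by $\sigma$, with $\mu=2$, $\theta(a)=1$ and $\theta(b)=0$. Then (L) fails, and Theorem \ref{thm-two} applies.
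\end{remark}

\begin{remark}
Let $\chr K\ne2$ and $A=K\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy)$. This is a self-injective biserial algebra with basis $1,x,y,xy$. In a presentation satisfying (M$_1$), either both mixed products of the two arrows would vanish, or both squares would. The first is impossible because $A$ is not commutative. The second is impossible because $(\alpha x+\beta y)^2=\beta^2xy$. By Theorem \ref{thm-main}, $A$ is not a quotient of any symmetric multiserial algebra. So the theorem of \cite{GS3} becomes false if the word ``special'' is deleted, and ``symmetric'' cannot be replaced by ``self-injective'' in (4).
\end{remark}

\end{document}
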